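\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{Coprime Values of Digital Maps:\\ Reversed Integers, Random Polynomials, and Large Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, in every base, how often an integer is coprime to the integer obtained by reversing its digits. The proportion is $6/\pi^2$ in base $2$. In base $10$ it tends to $935/(216\pi^2)$ among integers with a given, growing, number of digits. More generally, we prove the Ekedahl--Poonen formula for the values of a single random polynomial, with bounded coefficients and growing degree, at several rational points. These values are all functions of the same digits, and they may range over a set of arbitrarily small dimension, so the classical treatment of large primes does not apply. We replace it by an estimate valid for any sum of two independent, sufficiently spread, random vectors. Its proof uses an auxiliary polynomial of small degree that vanishes on many translates of a variety of codimension two.
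\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Two independent random integers are coprime with probability $6/\pi^2$. This paper asks what becomes of this fact when the integers are built from the same string of digits. There are three main results. Theorem \ref{thm:rev} answers the question for an integer and its reverse. Theorem \ref{thm:poly} answers it for arbitrary coprime polynomial expressions in the values of a random polynomial. Both rest on Theorem \ref{thm:large}, an estimate for large common prime factors in which digits play no role.

\subsection{On an integer and its reverse}
Fix a base $b\geq2$. If $a=\sum_{i=0}^{L-1}a_ib^i$, with $0\leq a_i<b$ and $a_{L-1}\neq0$, the \emph{reverse} of $a$ is
$$a^*=\sum_{i=0}^{L-1}a_ib^{L-1-i}.$$
Dartyge, Martin, Rivat, Shparlinski and Swaenepoel \cite{DMRSS} studied the joint multiplicative structure of $a$ and $a^*$ in base $2$. Among other things, they counted asymptotically the integers $a$ for which $a$ and $a^*$ are both squarefree. Banks and Shparlinski \cite{BS} counted coprime pairs of integers with restricted digits, the two integers being chosen independently. To our knowledge, the frequency of the condition $\gcd(a,a^*)=1$ had not been determined in any base. The difficulty is that a common prime factor can be as large as $a$ itself, and that divisibility by such a prime is not a rare property of $a$ or of $a^*$ taken separately.

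Let $g(a)=\gcd(a_{L-1},b)$, let $\varphi$ be Euler's function, and set
$$\kappa_b=\prod_{p\mid b^2-1}\Big(1-\frac1p\Big)\prod_{p\nmid b^3-b}\Big(1-\frac1{p^2}\Big).$$

\begin{thm}\label{thm:rev}
Let $b\geq2$. There are constants $c,\eta>0$, depending only on $b$, such that the following holds for $x\geq2$.

\noindent{\rm (a)} We have
$$\#\{1\leq a\leq x\mid \gcd(a,a^*)=1\}=\kappa_b\sum_{1\leq a\leq x}\frac{\varphi(g(a))}{g(a)}+O_b\big(xe^{-c\sqrt{\log x}}\big).$$

\noindent{\rm (b)} For every $M\geq1$, the number of $a\leq x$ such that $\gcd(a,a^*)$ has a prime factor larger than $M$ is $O_b(xM^{-1/4}+x^{1-\eta})$.
\end{thm}

If $b$ is prime then $g(a)=1$, so the integers coprime to their reverse have natural density $\kappa_b$. For example $\kappa_2=6/\pi^2$. If $b$ is composite, the proportion depends on the leading digit and there is no natural density. In base $10$, the proportion among integers with exactly $L$ digits tends to
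$$\frac{34}{45}\,\kappa_{10}=\frac{935}{216\pi^2}=0.4385\ldots$$

\subsection{On values of random polynomials}
Let $Q_1,\dots,Q_\ell\in\Z[T_1,\dots,T_k]$ be coprime in $\Q[T_1,\dots,T_k]$, and let $c_p$ be the number of their common zeros in $\F_p^k$. Ekedahl \cite{Eke} and Poonen \cite{Poo} showed that the points of $\Z^k$ where such polynomials take coprime values have density $\prod_p(1-c_p/p^k)$. The underlying \emph{geometric sieve} was made quantitative by Bhargava \cite{Bha} and extended to quadrics by Browning and Heath-Brown \cite{BHB}. We establish the formula for a different kind of random point.

Let $\xi_0,\xi_1,\dots$ be independent integer random variables with a common law, whose support is finite and has at least two elements. Let $\delta$ be the gcd of the differences of elements of the support, and put $P_n(X)=\sum_{i<n}\xi_iX^i$. Fix $k\geq2$ distinct rational numbers $\alpha_j=a_j/b_j$, written in lowest terms and different from $0,\pm1$. Set
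$$\underline v_n=\big(b_j^{\,n-1}P_n(\alpha_j)\big)_{1\leq j\leq k}\in\Z^k,\qquad
\Delta=\Big|\delta\prod_ja_jb_j\prod_{i<j}(a_ib_j-a_jb_i)\Big|.$$

\begin{thm}\label{thm:poly}
Let $\sigma_n$ be the probability that no prime factor of $\Delta$ divides all of $Q_1(\underline v_n),\dots,Q_\ell(\underline v_n)$. Then
$$\Pb\big(\gcd(Q_1(\underline v_n),\dots,Q_\ell(\underline v_n))=1\big)=\sigma_n\prod_{p\nmid\Delta}\Big(1-\frac{c_p}{p^k}\Big)+O\big(e^{-cn^{1/4}}\big),$$
where $c>0$ and the implied constant do not depend on $n$.
\end{thm}

The factor $\sigma_n$ only involves $\underline v_n$ modulo the fixed integer $\Delta$. For instance, read a random string of $n$ zeros and ones once in base $2$ and once in base $3$. The two resulting integers are coprime with probability tending to $6/\pi^2$ (Remark \ref{rmk:23}).

We prove a more general statement, Theorem \ref{thm:general}, in which the points $\alpha_j$ are replaced by a matrix. It also covers algebraic points and derivatives. Roots of unity are excluded throughout.

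\subsection{On large primes and sums of independent vectors}
Let $Z\subset\Aff^k_\Z$ be a closed subscheme with $\dim Z_\Q\leq k-2$. For $y\in\Z_{(p)}^k$, say that $y$ \emph{meets $Z$ at $p$} if its reduction lies in $Z(\F_p)$. The heart of the geometric sieve is that a random point rarely meets $Z$ at a large prime. The classical proof fixes $k-1$ coordinates, which leaves few possible primes, and then varies the last coordinate. This cannot be done for the pair $(a,a^*)$, whose first coordinate determines the second.

Our substitute is the following. The height of $y\in\Q^k$ is $h(y)=\log\max_i|u_i|$, where $y=(u_1,\dots,u_k)/u_0$ with coprime integers $u_0,\dots,u_k$.

\begin{thm}\label{thm:large}
There is a constant $C$, depending only on $Z\subset\Aff^k_\Z$, with the following property. Let $\Delta\geq1$ be an integer and let $H\geq1$. Let $X$ and $T$ be independent random vectors in $\Z[1/\Delta]^k$, all of whose values have height at most $H$. Let $\cP$ be a set of primes $p>C$ not dividing $\Delta$. Assume that $\rho>0$ satisfies:
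\begin{enumerate}
\item[(i)] $\Pb(F(X)=0)\leq\rho\deg F$ for every nonzero polynomial $F$ over $\Q$;
\item[(ii)] $\Pb(y+T\text{ meets }Z\text{ at }p)\leq\rho$ for every $p\in\cP$ and $y\in\Z[1/\Delta]^k$.
\end{enumerate}
Then
$$\Pb(X+T\text{ meets }Z\text{ at some }p\in\cP)\leq CH\rho^{1/3}.$$
\end{thm}

Hypothesis (ii) concerns one prime at a time, and it is far weaker than equidistribution. The conclusion concerns all primes at once. The reason is that $K$ translates of $Z$ lie on a hypersurface of degree $O(\sqrt K)$, and a nonzero value of its equation is too small to have more than $O(H\sqrt K)$ prime factors. This count of parameters is familiar from incidence geometry \cite{GK}. Auxiliary polynomials vanishing in codimension two are also a standard way of bounding greatest common divisors, as in \cite{CZ}.

\medskip
Sections \ref{sec:sums} and \ref{sec:fourier} treat small moduli. Section \ref{sec:coprime} deduces Theorems \ref{thm:rev} and \ref{thm:poly} from these results and from Theorem \ref{thm:large}. The proof of Theorem \ref{thm:large} is given in Section \ref{sec:large}, which can be read on its own.

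\section{Results on random digital sums}\label{sec:sums}

\subsection{The model}\label{ssec:model}
Let $k\geq2$, let $\Delta\geq1$ be an integer, and put $R=\Z[1/\Delta]$. Let $A\in{\rm GL}_k(R)$. Let $\xi_0,\xi_1,\dots$ be independent random vectors with a common law of finite support $\Omega\subset\Z^k$. We assume that
\begin{enumerate}
\item[(H1)] no eigenvalue of $A$ is a root of unity;
\item[(H2)] the vectors $A^i(\omega-\omega')$, for $0\leq i<k$ and $\omega,\omega'\in\Omega$, generate the $R$-module $R^k$.
\end{enumerate}
Define
$$S_n=\sum_{i=0}^{n-1}A^i\xi_i .$$
In Sections \ref{sec:sums}--\ref{sec:coprime}, constants may depend on $\Delta$, $A$ and the law of $\xi_0$. Every value of $S_n$ has height $O(n)$. If $m$ is coprime to $\Delta$, then $R/mR=\Z/m\Z$, so $S_n$ can be reduced modulo $m$.

The following notion will record what happens at the primes dividing $\Delta$.

\begin{defn}
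A \emph{$\Delta$-event} is an event of the form $\sum_{i<n}\psi_i(\xi_i)\in E'$, where $\psi_i\colon\Omega\to(\Z/\Delta\Z)^k$ are arbitrary maps and $E'\subset(\Z/\Delta\Z)^k$.
\end{defn}

\subsection{Equidistribution}
The next proposition is proved in Section \ref{sec:fourier}.

\begin{prop}\label{prop:equi}
There is $\gamma>0$ such that, with $Y_n=e^{\gamma\sqrt n}$, the following holds. For every $m\leq Y_n^2$ coprime to $\Delta$, every $E\subset(\Z/m\Z)^k$ and every $\Delta$-event $\cE$,
$$\Pb(\cE\text{ and }S_n\bmod m\in E)=\Pb(\cE)\,\frac{\#E}{m^k}+O(Y_n^{-6}).$$
\end{prop}

It implies that $S_n$ avoids hypersurfaces, both over $\Q$ and modulo very large primes.

\begin{cor}\label{cor:hyp}
Let $n\geq1$.

\noindent{\rm (a)} For every nonzero polynomial $F$ over $\Q$, we have $\Pb(F(S_n)=0)\ll(\deg F)/Y_n$.

\noindent{\rm (b)} For every $D\geq1$ there is $C_D>0$ with the following property. If $p>e^{C_Dn}$ is a prime not dividing $\Delta$, and $G$ is a nonzero polynomial over $\F_p$ of degree at most $D$, then
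$$\Pb(G(S_n\bmod p)=0)\ll D/Y_n.$$
\end{cor}

\begin{proof}
(a) We may assume that $n$ is large, that $\deg F\geq1$, and that $F$ has coprime integer coefficients. Choose a prime $p'\in[Y_n,2Y_n]$. It does not divide $\Delta$. The reduction of $F$ modulo $p'$ is nonzero, so it vanishes on a proportion at most $(\deg F)/p'$ of $\F_{p'}^k$. Apply Proposition \ref{prop:equi} with $m=p'$.

(b) Let $W$ be the set of values of $S_n$ at which $G$ vanishes modulo $p$, and let $J=\binom{D+k}{k}$. Write each element of $W$ as $(u_1,\dots,u_k)/u_0$ with coprime integers $u_i$; note that $p\nmid u_0$. Form the integer matrix with one row for each element of $W$, listing the $J$ monomials of degree $D$ in $u_0,\dots,u_k$.

The polynomial $G$ gives a nontrivial relation between the columns modulo $p$. Hence $p$ divides every $J\times J$ minor. These minors have absolute value at most $J!\,e^{O(JDn)}$, which is less than $p$ if $C_D$ is large enough. So the matrix has rank less than $J$ over $\Q$. Thus some nonzero polynomial over $\Q$ of degree at most $D$ vanishes on $W$, and (a) applies.
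\end{proof}

\section{Proof of Proposition \ref{prop:equi}}\label{sec:fourier}

The material of this section is of a known type. Fourier analysis of such sums goes back to Chung, Diaconis and Graham \cite{CDG}; see \cite{HM} for the vector case. The device of lifting a recurrence modulo $m$ to the integers was used by Konyagin \cite{Kon}; see also \cite{BV}. We include the proof, since we need composite moduli and the twist by a $\Delta$-event.

Write $e(\theta)=e^{2\pi i\theta}$, and let $\|\theta\|$ be the distance from $\theta$ to $\Z$. Let $\chi=\sum_{j=0}^k\chi_jX^j\in\Z[X]$ be a nonzero constant multiple of the characteristic polynomial of $A$. Put $\varepsilon=1/\sum_j|\chi_j|$.

\subsection{Recurrences modulo $m$}

\begin{lem}\label{lem:window}
There is a constant $C_1$ with the following property. Let $m\geq2$ be coprime to $\Delta$, and let $\lambda\colon R^k\to\Z/m\Z$ be a nonzero linear form. Then any $w=\lceil C_1\log m\rceil$ consecutive nonnegative integers contain an index $i$ such that
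$$\big\|\lambda(A^i(\omega-\omega'))/m\big\|\geq\varepsilon\quad\text{for some }\omega,\omega'\in\Omega.$$
\end{lem}

\begin{proof}
Take $C_1$ so large that $w>k$, and suppose that the conclusion fails. After composing $\lambda$ with a power of $A$, we may assume that the indices are $0,\dots,w-1$. By (H2), there is $s=\omega-\omega'$ such that $\lambda(A^is)\neq0$ for some $i<k$. For $i<w$, choose an integer $y_i\equiv\lambda(A^is)\pmod m$ with $|y_i|<\varepsilon m$.

For $0\leq i<w-k$, the integer $\sum_j\chi_jy_{i+j}$ is divisible by $m$, because $\chi(A)=0$. It is less than $m$ in absolute value, so it vanishes. Therefore the vectors $z_i=(y_i,\dots,y_{i+k-1})\in\Z^k$ satisfy
$$z_i=B^iz_0\quad(0\leq i\leq w-k),\qquad z_0\neq0,$$
where $B$ is the companion matrix of $\chi$.

Fix, independently of $m$ and $\lambda$, a basis $l_1,\dots,l_k$ of the linear forms on $\overline\Q^k$ such that $l_j\circ B-\beta_jl_j$ lies in the span of $l_1,\dots,l_{j-1}$. Here $\beta_1,\dots,\beta_k$ are the eigenvalues of $A$. Let $j$ be minimal with $l_j(z_0)\neq0$. Then $l_1,\dots,l_{j-1}$ vanish on every $z_i$, and so
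$$\beta_j^{\,w-k}=l_j(z_{w-k})/l_j(z_0).$$
The entries of the $z_i$ are integers of absolute value less than $m$. Taking absolute logarithmic Weil heights gives $(w-k)h(\beta_j)\leq2\log m+O(1)$. Now $\beta_j$ is neither zero nor a root of unity, so $h(\beta_j)>0$ by Kronecker's theorem. This is a contradiction if $C_1$ is large enough.
\end{proof}

\subsection{End of the proof}
The case $m=1$ is trivial, so let $m\geq2$. Let $\lambda$ be as in Lemma \ref{lem:window}, and let $\tau_i\colon\Omega\to\Z/\Delta\Z$ be arbitrary maps. Put
$$\theta_i(\omega)=\lambda(A^i\omega)/m+\tau_i(\omega)/\Delta\in\Q/\Z.$$
Let $\mu_0$ be the smallest probability of a point of $\Omega$. For any $\omega,\omega'\in\Omega$, the inequality $1-\cos2\pi\theta\geq8\|\theta\|^2$ gives
$$\big|\Ex\,e(\theta_i(\xi_i))\big|^2\leq1-8\mu_0^2\|\theta_i(\omega)-\theta_i(\omega')\|^2
\leq1-\frac{8\mu_0^2}{\Delta^2}\,\big\|\Delta\lambda(A^i(\omega-\omega'))/m\big\|^2 .$$
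The form $\Delta\lambda$ is nonzero, as $m$ is coprime to $\Delta$. Apply Lemma \ref{lem:window} to it on $\lfloor n/w\rfloor$ disjoint blocks of indices. By independence,
\begin{equation}\label{eq:fourier}
\Big|\Ex\,e\Big(\frac{\lambda(S_n)}m+\frac1\Delta\sum_{i<n}\tau_i(\xi_i)\Big)\Big|\ll e^{-c_0n/\log m}
\end{equation}
for some constant $c_0>0$.

Let $\cE$ be defined by maps $\psi_i$ and a set $E'$. Expand the indicator function of $E\times E'$ in the characters of $(\Z/m\Z)^k\times(\Z/\Delta\Z)^k$. The characters that are trivial on the first factor contribute exactly $\Pb(\cE)\,\#E/m^k$. By \eqref{eq:fourier}, the others contribute
$$O\big(m^ke^{-c_0n/\log m}\big)=O\big(Y_n^{2k}e^{-c_0\sqrt n/(2\gamma)}\big).$$
This is $O(Y_n^{-6})$ for $\gamma=(c_0/(4k+12))^{1/2}$. \qed

\section{The coprimality results}\label{sec:coprime}

In \S\ref{ssec:general} we state and prove the general formula. Theorem \ref{thm:poly} is deduced in \S\ref{ssec:poly}. Theorem \ref{thm:rev}, whose error terms are better, is proved in \S\ref{ssec:rev}.

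\subsection{A general formula}\label{ssec:general}

\subsubsection{Statement}
Keep the setting of \S\ref{ssec:model}. Let $Z\subset\Aff^k_\Z$ be a closed subscheme with $\dim Z_\Q\leq k-2$, and put $c_p=\#Z(\F_p)$. All but finitely many fibres of $Z$ have dimension at most $k-2$, and their degrees are bounded. Hence
\begin{equation}\label{eq:cp}
c_p\ll p^{k-2};
\end{equation}
see \cite[Lemma 1]{LW}.

Fix $\Theta\geq1$. Let $y_0\in R^k$ and $\Gamma\in{\rm GL}_k(R)$ have entries of height at most $\Theta n$. They may depend on $n$. Set
$$V=y_0+\Gamma S_n .$$
From now on, constants may also depend on $Z$ and $\Theta$, but not on $y_0$ or $\Gamma$.

\begin{thm}\label{thm:general}
There is $c>0$ such that, for every $\Delta$-event $\cE$,
$$\Pb(\cE\text{ and }V\text{ meets }Z\text{ at no prime }p\nmid\Delta)=\Pb(\cE)\prod_{p\nmid\Delta}\Big(1-\frac{c_p}{p^k}\Big)+O\big(e^{-cn^{1/4}}\big).$$
\end{thm}

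We may assume that $n$ is large. Write $Y=Y_n$, and define
$$\Pi(M)=\Pb(V\text{ meets }Z\text{ at some prime }p>M\text{ with }p\nmid\Delta).$$
The map $s\mapsto y_0+\Gamma s$ is bijective modulo every $m$ coprime to $\Delta$. So Proposition \ref{prop:equi} holds with $V$ in place of $S_n$.

\subsubsection{Reduction to large primes}

\begin{prop}\label{prop:sieve}
The formula of Theorem \ref{thm:general} holds with error term $O(\Pi(Y)^{1/2}+Y^{-1/4})$.
\end{prop}

\begin{proof}
In this proof, $m$ and $m'$ denote squarefree integers coprime to $\Delta$. Put $\nu(m)=\prod_{p\mid m}c_p/p^k$. By \eqref{eq:cp}, we have $\nu(m)\ll m^{-3/2}$. Let $\cM$ be the random set of those $m$ such that $V$ meets $Z$ at every prime factor of $m$. By Proposition \ref{prop:equi} and the Chinese remainder theorem,
\begin{equation}\label{eq:level}
\Pb(\cE\text{ and }m\in\cM)=\Pb(\cE)\nu(m)+O(Y^{-6})\qquad(m\leq Y^2).
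\end{equation}
This holds in particular when $\cE$ is the sure event.

Let $I$ be the indicator of the event $\cM=\{1\}$, and let
$$I'=\sum_{m\in\cM,\ m\leq Y}\mu(m),$$
where $\mu$ is the M\"obius function. Then $I=I'$ unless $\cM$ has an element larger than $Y$. In that case $\cM$ contains a prime larger than $Y$ or an element of $(Y,Y^2]$. By \eqref{eq:level},
$$\Pb(I\neq I')\leq\Pi(Y)+\sum_{Y<m\leq Y^2}\big(\nu(m)+O(Y^{-6})\big)\ll\Pi(Y)+Y^{-1/2}.$$
Moreover
$$\Ex(I'^2)\leq\sum_{m,m'\leq Y}\big(\nu({\rm lcm}(m,m'))+O(Y^{-6})\big)\leq\prod_{p\nmid\Delta}(1+3\nu(p))+O(1)\ll1.$$
The Cauchy--Schwarz inequality now gives $\Ex|I-I'|\ll\Pi(Y)^{1/2}+Y^{-1/4}$. Finally, by \eqref{eq:level} again,
$$\Ex(\mathbf 1_\cE I')=\Pb(\cE)\sum_{m\leq Y}\mu(m)\nu(m)+O(Y^{-5})=\Pb(\cE)\prod_{p\nmid\Delta}(1-\nu(p))+O(Y^{-1/2}).\qedhere$$
\end{proof}

\subsubsection{End of the proof of Theorem \ref{thm:general}}
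It remains to bound $\Pi(Y)$. Fix a polynomial $Q$ of degree $D\geq1$ in the ideal of $Z$. Let $C_D$ be as in Corollary \ref{cor:hyp}(b), and put $r=\lfloor\gamma\sqrt n/C_D\rfloor$. Then $1\leq r\leq n/2$ and $e^{C_Dr}\leq Y$. Write $V=X+T$, where
\begin{equation}\label{eq:split}
T=\Gamma S_r,\qquad X=y_0+\Gamma A^r\sum_{i=0}^{n-r-1}A^i\xi_{r+i}.
\end{equation}
These vectors are independent, and their values have height $O(n)$. We check the hypotheses of Theorem \ref{thm:large} for the set $\cP$ of all primes larger than $Y$. As $n$ is large, these primes exceed $\Delta$, the constant $C$ of that theorem, and the absolute values of the coefficients of $Q$.

The vector $X$ is the image of a copy of $S_{n-r}$ under an invertible affine map. So Corollary \ref{cor:hyp}(a) gives (i) with $\rho\ll1/Y_{n-r}\leq1/Y_r$.

For $p\in\cP$ and $y\in R^k$, the polynomial $s\mapsto Q(y+\Gamma s)$ is nonzero modulo $p$. It vanishes at $S_r$ modulo $p$ whenever $y+T$ meets $Z$ at $p$. So Corollary \ref{cor:hyp}(b) gives (ii) with $\rho\ll1/Y_r$.

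Theorem \ref{thm:large} now yields
$$\Pi(Y)\ll nY_r^{-1/3}=ne^{-\gamma\sqrt r/3}\ll e^{-c'n^{1/4}}$$
for some $c'>0$. Proposition \ref{prop:sieve} completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:poly}}\label{ssec:poly}
Take
$$A={\rm diag}(\alpha_1,\dots,\alpha_k),\qquad \Gamma={\rm diag}(b_1^{n-1},\dots,b_k^{n-1}),\qquad y_0=0,$$
and use the random vectors $\xi_i\cdot(1,\dots,1)$. Then $V=\underline v_n$. Condition (H1) holds because $\alpha_j\neq\pm1$. Condition (H2) holds because $\delta$ and the Vandermonde determinant of the $\alpha_j$ are units of $R$.

Let $Z$ be defined by $Q_1,\dots,Q_\ell$. Since these polynomials are coprime, $\dim Z_\Q\leq k-2$. The coordinates of $\underline v_n$ are linear forms in $\xi_0,\dots,\xi_{n-1}$ with integer coefficients, so the event defining $\sigma_n$ is a $\Delta$-event. Apply Theorem \ref{thm:general}. \qed

\begin{rmk}\label{rmk:23}
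Take $\xi_i$ uniform in $\{0,1\}$, $(\alpha_1,\alpha_2)=(2,3)$ and $(Q_1,Q_2)=(T_1,T_2)$. Then $\Delta=6$. If $\xi_0=1$, then $2\nmid P_n(2)$ and $3\nmid P_n(3)$. If $\xi_0=0$, the condition at $2$ and $3$ is that $\sum\xi_i$ be odd and that $\sum(-1)^i\xi_i$ be nonzero modulo $3$. This has limiting probability $1/3$, since each $\xi_i$ multiplies every nontrivial Fourier coefficient on $\Z/2\Z\times\Z/3\Z$ by a factor of modulus at most $\sqrt3/2$. Hence $\sigma_n\to2/3$, and
$$\Pb\big(\gcd(P_n(2),P_n(3))=1\big)\longrightarrow\frac23\prod_{p\geq5}\Big(1-\frac1{p^2}\Big)=\frac6{\pi^2}.$$
\end{rmk}

\begin{rmk}
Let $f\in\Q[X]$ have degree $k\geq2$, and assume that no root of $f$ is zero or a root of unity. Take for $A$ the multiplication by $X$ on $\Q[X]/(f)$. For a suitable $\Delta$, Theorem \ref{thm:general} then applies to the remainder of $P_n$ modulo $f$. This covers values of $P_n$ at algebraic points and, when $f$ has multiple roots, values of its derivatives.
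\end{rmk}

\subsection{Proof of Theorem \ref{thm:rev}}\label{ssec:rev}
We use the following special case of a theorem of Oesterl\'e \cite{Oes}, and recall its short proof.

\begin{lem}\label{lem:oes}
Let $p$ be a prime, and let $F\in\Z[T_1,T_2]$ have a nonzero reduction modulo $p$, of degree at most $D$. For every $j\geq0$, the zeros of $F$ in $\Z^2$ lie in at most $Dp^j$ classes modulo $p^j$.
\end{lem}

\begin{proof}
The case $j=0$ is clear, as there are no zeros when $D=0$. Let $j\geq1$. For $z\in\{0,\dots,p-1\}^2$, let $\mu_z$ be the multiplicity of $F\bmod p$ at $z$. The Schwartz--Zippel lemma with multiplicities \cite{DKSS} states that $\sum_z\mu_z\leq Dp$.

Let $p^s$ be the largest power of $p$ dividing the polynomial $F(z+pU)$, where $U=(U_1,U_2)$. Some coefficient of degree $\mu_z$ has valuation exactly $\mu_z$, so $s\leq\mu_z$. Every coefficient of degree $i$ is divisible by $p^i$. Hence $p^{-s}F(z+pU)$ has a nonzero reduction of degree at most $\mu_z$. By induction, the zeros of $F$ congruent to $z$ lie in at most $\mu_zp^{j-1}$ classes modulo $p^j$. Sum over $z$.
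\end{proof}

\subsubsection{Blocks}
All constants now depend only on $b$, and we may assume that $x$ is large. A \emph{block} is the set of integers with $L$ digits whose digits in positions $n,\dots,L-1$ are prescribed, where $n=\lfloor L/2\rfloor$. It is an interval of length $b^n$. Apart from $O(\sqrt x)$ integers, $[1,x]$ is a disjoint union of blocks with $n\asymp\log x$. It therefore suffices to estimate probabilities for a uniformly random element $a$ of such a block.

Let $a_0,\dots,a_{n-1}$ be the free digits. Then $(a,a^*)=y_0+\Gamma S_n$, where
$$A={\rm diag}(b,b^{-1}),\qquad\xi_i=(a_i,a_i),\qquad\Gamma={\rm diag}(1,b^{L-1}),$$
and $y_0\in\Z^2$ has height $O(n)$. Conditions (H1) and (H2) hold with $\Delta=b^3-b$. We take $Z=\{T_1=T_2=0\}$, so that $c_p=1$.

\subsubsection{Proof of {\rm (b)}}
We may assume that $M$ exceeds $\Delta$ and the constant of Theorem \ref{thm:large}. Use the decomposition \eqref{eq:split} with
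$$r=\min(\lfloor\log_bM\rfloor,\lfloor n/2\rfloor).$$
The first coordinate of $T$ is uniform in $\{0,\dots,b^r-1\}$. These integers are distinct modulo any prime $p>M$. So hypothesis (ii) holds with $\rho=b^{-r}$.

Put $n'=n-r$ and $j=\lfloor n'/2\rfloor$. The vector $X$ is the image, under an invertible affine map over $\Q$, of
$$(u,u')=\Big(\sum_{i<n'}a_{r+i}b^i,\ \sum_{i<n'}a_{r+i}b^{n'-1-i}\Big).$$
Modulo $b^j$, the integer $u$ depends only on the first $j$ of these digits, and $u'$ only on the last $j$. Hence $(u,u')$ is uniformly distributed modulo $b^j$, and so modulo $p_0^j$ for any prime $p_0\mid b$. Apply Lemma \ref{lem:oes} at $p_0$, after scaling the polynomial to have coprime integer coefficients. This shows that hypothesis (i) holds with $\rho=2^{-j}$.

Both hypotheses therefore hold with $\rho\ll M^{-1}+2^{-n/4}$. Theorem \ref{thm:large} gives
$$\Pi(M)\ll n\big(M^{-1/3}+2^{-n/12}\big).$$
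If $M\geq Y$, then $n\ll M^{1/12}$, and we obtain
\begin{equation}\label{eq:tail}
\Pi(M)\ll M^{-1/4}+2^{-n/13}.
\end{equation}
If $M<Y$, Proposition \ref{prop:equi} gives
$$\Pi(M)\leq\Pi(Y)+\sum_{M<p\leq Y}\big(p^{-2}+O(Y^{-6})\big)\ll\Pi(Y)+M^{-1},$$
so \eqref{eq:tail} holds in this case too. Summing over the blocks proves (b).

\subsubsection{Proof of {\rm (a)}}
Let $\cE$ be the event that no prime factor of $\Delta$ divides both $a$ and $a^*$. It is a $\Delta$-event.

Since $b^{-1}\equiv b\pmod{b^2-1}$, we have $a^*\equiv b^{L-1}a\pmod{b^2-1}$. We also have $a^*\equiv a_{L-1}\pmod b$. The integer $g=g(a)$ is constant on the block, and these congruences show that $\cE$ is the event $\gcd(a,g(b^2-1))=1$. The block is an interval of length $b^n$, and $g$ is coprime to $b^2-1$. Therefore
$$\Pb(\cE)=\frac{\varphi(g)}g\prod_{p\mid b^2-1}\Big(1-\frac1p\Big)+O(b^{-n}).$$
By \eqref{eq:tail}, we have $\Pi(Y)\ll Y^{-1/4}$. Proposition \ref{prop:sieve} now gives
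$$\Pb(\gcd(a,a^*)=1)=\kappa_b\frac{\varphi(g)}g+O\big(e^{-\gamma\sqrt n/8}\big).$$
Summing over the blocks proves (a). \qed

\section{Proof of Theorem \ref{thm:large}}\label{sec:large}

In this section, constants depend only on $Z\subset\Aff^k_\Z$. Let $\underline x=(x_1,\dots,x_k)$ be the coordinates, and let $\mathfrak a\subset\Z[\underline x]$ be the ideal of $Z$. The torsion subgroup of $\Z[\underline x]/\mathfrak a$ is a finitely generated ideal, so it is killed by an integer $C_0\geq1$. We take $C\geq C_0$. Then, for every prime $p>C$,
\begin{equation}\label{eq:flat}
\mathfrak a\,\Q[\underline x]\cap\Z_{(p)}[\underline x]=\mathfrak a\,\Z_{(p)}[\underline x].
\end{equation}
If $Z_\Q$ is empty, it follows that no point meets $Z$ at such a prime. So we may assume that $Z_\Q$ is nonempty. We may also assume that $\rho\leq1$.

\subsection{The auxiliary polynomial}

\begin{lem}\label{lem:aux}
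Let $K\geq1$, and let $t_1,\dots,t_K\in\Q^k$ have height at most $H$, where $H\geq1$. There is a nonzero $F\in\Z[\underline x]$ of degree $O(\sqrt K)$, with coefficients of absolute value at most $e^{O(H\sqrt K)}$, such that
$$F(\underline x-t_i)\in\mathfrak a\,\Q[\underline x]\qquad(1\leq i\leq K).$$
\end{lem}

\begin{proof}
Let $\mathcal O=\Q[\underline x]/\mathfrak a\,\Q[\underline x]$. By Noether normalization, $\mathcal O$ is a finite module over a polynomial subring $\Q[\underline z]$ in at most $k-2$ variables. Choose module generators $f_1=1,f_2,\dots,f_s$. For each $j$, choose an $s\times s$ matrix $M_j$ over $\Q[\underline z]$ such that
$$x_j\,(f_1,\dots,f_s)=(f_1,\dots,f_s)\,M_j\quad\text{in }\mathcal O^s.$$
Define a $\Q$-linear map $N\colon\Q[\underline x]\to\Q[\underline z]^s$ on monomials by
$$N(x_1^{e_1}\cdots x_k^{e_k})=M_1^{e_1}\cdots M_k^{e_k}\,(1,0,\dots,0)^{\mathsf t}.$$
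The image in $\mathcal O$ of a polynomial $G$ is $(f_1,\dots,f_s)N(G)$. In particular, $N(G)=0$ implies $G\in\mathfrak a\,\Q[\underline x]$.

Let $D\geq1$. The images under $N$ of the monomials of degree at most $D$ have entries of degree $O(D)$. Their coefficients have a common denominator of size $e^{O(D)}$, and the corresponding numerators are also of size $e^{O(D)}$.

Regard the $\binom{D+k}k\geq D^k/k!$ coefficients of a polynomial $F$ of degree at most $D$ as unknowns. For each $i$, the condition $N(F(\underline x-t_i))=0$ amounts to $O(D^{k-2})$ homogeneous linear equations. After clearing denominators, their coefficients are integers of absolute value at most $e^{O(DH)}$. In total there are $O(KD^{k-2})$ equations. So for a suitable $D=O(\sqrt K)$, there are at least twice as many unknowns as equations.

By Siegel's lemma \cite[Lemma 2.9.1]{BG}, such a system, with $J$ unknowns and coefficients bounded by $B\geq1$, has a nonzero integer solution bounded by $JB$. This gives the required $F$.
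\end{proof}

\subsection{Sampling the translates}
Let $\Pi$ be the probability to be bounded, and put $K=\lceil\rho^{-2/3}\rceil$. Let $T_1,\dots,T_K$ be copies of $T$, independent of each other and of $X$. Define the random sets
$$\cP_i=\{p\in\cP\mid X+T_i\text{ meets }Z\text{ at }p\}.$$
Then $\Pb(\cP_i\neq\emptyset)=\Pi$ for every $i$. Call an index $i$ \emph{shared} if $\cP_i\cap\cP_j\neq\emptyset$ for some $j\neq i$. Call it \emph{isolated} if $\cP_i\neq\emptyset$ and $i$ is not shared. Thus
\begin{equation}\label{eq:count}
K\,\Pi=\Ex(\#\text{shared indices})+\Ex(\#\text{isolated indices}).
\end{equation}

\subsection{Estimate of the shared indices}
Fix $i$, and fix generators of $\mathfrak a$. Condition on $T_i$, and apply (i) to a translate of a nonzero generator. This gives
$$\Pb(X+T_i\in Z(\Q))\ll\rho.$$

Now condition on $X$ and $T_i$, and suppose that $X+T_i\notin Z(\Q)$. Some generator of $\mathfrak a$ takes at $X+T_i$ a nonzero value, of height $O(H)$. Every prime of $\cP_i$ divides the numerator of this value, so $\#\cP_i\ll H$. For each $p\in\cP_i$ and each $j\neq i$, hypothesis (ii) shows that $p\in\cP_j$ with conditional probability at most $\rho$.

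Hence $i$ is shared with probability $O(KH\rho)$, and
\begin{equation}\label{eq:shared}
\Ex(\#\text{shared indices})\ll K^2H\rho.
\end{equation}

\subsection{Estimate of the isolated indices}
Choose $F$ by applying Lemma \ref{lem:aux} to $T_1,\dots,T_K$, as a function of these vectors only. Then $F$ is independent of $X$, so (i) gives
$$\Pb(F(X)=0)\ll\rho\sqrt K.$$

Let $p\in\cP_i$. By \eqref{eq:flat}, the polynomial $F(\underline x-T_i)$ lies in $\mathfrak a\,\Z_{(p)}[\underline x]$. Evaluating it at $X+T_i$, which meets $Z$ at $p$, we find that $F(X)\equiv0\pmod p$.

If $F(X)\neq0$, its numerator has absolute value at most $e^{O(H\sqrt K)}$. It therefore has $O(H\sqrt K)$ prime factors. The sets $\cP_i$ attached to the isolated indices are nonempty and pairwise disjoint, and they consist of such prime factors. So there are $O(H\sqrt K)$ isolated indices. If $F(X)=0$, we use the trivial bound $K$. Therefore
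\begin{equation}\label{eq:isolated}
\Ex(\#\text{isolated indices})\ll H\sqrt K+\rho K^{3/2}.
\end{equation}

\subsection{Conclusion}
Combining \eqref{eq:count}, \eqref{eq:shared} and \eqref{eq:isolated}, we obtain
$$\Pi\ll KH\rho+HK^{-1/2}.$$
Since $\rho^{-2/3}\leq K\leq2\rho^{-2/3}$, this is $O(H\rho^{1/3})$. \qed

\end{document}
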